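# Round-bounded model checking of ring algorithms: a short proof, for the full logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aiswarya, Bollig and Gastin proved that round-bounded model checking of distributed algorithms on rings is PSPACE-complete for a fragment of their logic DataPDL. They left the full logic open. We give a short, elementary proof of their theorem that also covers the full logic. The decision procedure guesses a counterexample one process at a time and remembers only polynomially many bits and the relative order of polynomially many numbers.

## 1. Introduction

### Previous work

Aiswarya, Bollig and Gastin [1] study synchronous algorithms on rings of arbitrary size, whose processes exchange and compare unique, linearly ordered identifiers (*pids*). Their main theorem says that model checking up to a number of rounds given in unary is PSPACE-complete for DataPDL$^\ominus$, a fragment of DataPDL that restricts order comparisons.

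Their upper bound first erases the pids from a run. It then has to:

1. trace the origin of each register value with path automata;
2. characterize the pid-free runs that can be realized, and the inequalities that hold in all their realizations;
3. translate the algorithm and the specification into propositional dynamic logic with loop and converse (LCPDL);
4. apply, and extend to path automata, a decision procedure for LCPDL [3], which rests on alternating two-way automata [12].

The restriction to a fragment comes from erasing the pids, since a pid-free run need not determine the outcome of a comparison. Their lower bound uses a protocol that encodes a finite message alphabet by pids.

We know of no other proof of the theorem, and of no answer to their question about full DataPDL. Our comparison is with the full arXiv version of [1]; we did not have access to the journal version. Recent PSPACE results for related formalisms with loops also use alternating two-way automata [6].

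### What is new

**Theorem.** *Round-bounded model checking against full DataPDL, with the bound in unary, is in PSPACE. It is PSPACE-hard already for one fixed algorithm, one round, and formulas without comparisons.*

Formulas without comparisons belong to DataPDL$^\ominus$. So this contains the main theorem of [1] and answers the question about the full logic.

We keep the pids, which makes all four steps above unnecessary. The upper bound rests on two short lemmas, both proved here. Conditions that can be checked locally around a ring are decidable in polynomial space (Lemma 1). Reachability, together with the least and greatest reachable pid, can be checked locally (Lemma 2). The lower bound takes a few lines.

We use only three outside facts.

- Nondeterministic polynomial space equals PSPACE [7].
- A regular expression can be converted in polynomial time into an equivalent nondeterministic finite automaton with empty transitions [10].
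- Deciding whether a regular expression over $\{0,1\}$ denotes $\{0,1\}^*$ is PSPACE-complete [5].

**Credit for ideas.** Lemma 1 is the standard order-type abstraction for ordered data; see [2, 8]. Lemma 2 adapts Shepherdson's crossing tables [9]. Toruńczyk and Zeume [11] keep the extreme data values on either side of a position to decide two-variable logic. Locally checked labels with distance counters are familiar from proof labeling schemes [4]. Testing equality by following one path forwards and the other backwards is from [1].

## 2. The problem

We recall the definitions of [1].

**Algorithms.** A *ring* consists of processes $1,\dots,n$, where $n\ge1$, with distinct pids $p_1,\dots,p_n\in\mathbb N$. The left and right neighbours of $i$ are $i-1$ and $i+1$, modulo $n$.

An *algorithm* has finitely many states, registers and transitions, and an initial state. A transition has a source state, a target state, and four parts:

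- *send*: either the command $\mathbf{fwd}$, or at most one $\mathbf{left}!r$ and at most one $\mathbf{right}!r'$;
- *receive*: at most one $\mathbf{left}?r$ and at most one $\mathbf{right}?r'$, with $r\ne r'$;
- *guard*: a conjunction of conditions $r<r'$ and $r=r'$;
- *update*: simultaneous assignments $r:=r'$ with distinct left sides.

Here $r,r'$ range over registers. A special register $\mathit{id}$ is never written.

**Runs.** Each process starts in the initial state with its own pid in every register. In a *round*, each process chooses a transition whose source is its current state. Its *right output* is

- the content of $r$, if the transition contains $\mathbf{right}!r$;
- the right output of its left neighbour, if the transition contains $\mathbf{fwd}$;
- $\bot$ otherwise.

Left outputs are symmetric. If all processes forward, all outputs are $\bot$. Thus a message travels from its sender through consecutive forwarders within one round.

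The command $\mathbf{left}?r$ stores the left neighbour's right output in $r$, and does nothing if that output is $\bot$. The command $\mathbf{right}?r$ is symmetric. After receiving, the guard must hold, the update is performed, and the process enters the target state. A *run of length* $k\ge1$ consists of $k$ rounds.

**The logic.** A *position* of a run is a pair $x=(i,j)$ with $1\le i\le n$ and $0\le j\le k$. It stands for process $i$ after $j$ rounds, and $\rho_x(r)$ is the content of register $r$ there. One process is *marked*. Formulas and paths of DataPDL are given by

$$\varphi::=\mathsf m\mid s\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\Rightarrow\varphi\mid[\pi]\varphi\mid\langle\pi\rangle r\bowtie\langle\pi'\rangle r',$$

$$\pi::=\{\varphi\}?\mid\epsilon\mid{\leftarrow}\mid{\rightarrow}\mid{\uparrow}\mid{\downarrow}\mid\pi+\pi\mid\pi\cdot\pi\mid\pi^*,$$

where $s$ is a state and ${\bowtie}\in\{=,\ne,<,\le\}$.

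Paths denote relations on positions. The moves $\leftarrow,\rightarrow$ change $i$ by $-1,+1$ modulo $n$. The moves $\uparrow,\downarrow$ change $j$ by $-1,+1$ within $\{0,\dots,k\}$. The move $\epsilon$ stays put, and the *test* $\{\varphi\}?$ stays put provided $\varphi$ holds. The three operations are union, composition and reflexive transitive closure.

The formula $\mathsf m$ holds at the marked process, and $s$ holds where the state is $s$. The formula $[\pi]\varphi$ holds at $x$ if $\varphi$ holds wherever $\pi$ leads from $x$, and $\langle\pi\rangle\varphi$ abbreviates $\neg[\pi]\neg\varphi$. Put

$$P_x(\pi,r)=\{\rho_y(r):\pi\text{ leads from }x\text{ to }y\}.$$

The *comparison* $\langle\pi\rangle r\bowtie\langle\pi'\rangle r'$ holds at $x$ if $p\bowtie p'$ for some $p\in P_x(\pi,r)$ and $p'\in P_x(\pi',r')$.

In DataPDL$^\ominus$, each path in a comparison with $<$ or $\le$ must lead to at most one position. Such a comparison may not occur under a negation, on the left of an implication, or in a test. We will not need these restrictions.

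**Round-bounded model checking.** The input is an algorithm, a formula $\varphi$, and $b\ge1$ in unary. The question is whether $\varphi$ holds at $(m,0)$ for every ring, every run of length at most $b$, and every choice of the marked process $m$.

## 3. Two lemmas

### Local checks

A *label* consists of $N$ bits and $N$ rational numbers. The *type* of a tuple of labels is obtained by replacing each rational by its rank among the distinct rationals in the tuple. So the type records the bits and the outcomes of all comparisons.

Give each process $i$ of a ring a label $\ell_i$. The *window* of $i$ is the tuple of processes $(i-1,i,i+1,1,n)$, modulo $n$. A *local check* is a predicate of the type of the five labels in the window and of the truth values of "$i=1$" and "$i=n$". The labelled ring *passes* if the predicate holds at every $i$.

**Lemma 1.** *Given a local check that can be evaluated in space $S\ge N$, one can decide in space polynomial in $S$ whether some labelled ring, of any size, passes it.*

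*Proof.* Consider the following procedure. Guess $\ell_0$ and $\ell_1$. For $i=1,2,\dots$, guess $\ell_{i+1}$ and whether $i=n$, and reject if the check fails on $(\ell_{i-1},\ell_i,\ell_{i+1},\ell_1,\ell_0)$. If $i=n$ was guessed, stop, and accept exactly when $\ell_i=\ell_0$ and $\ell_{i+1}=\ell_1$. This procedure can accept if and only if some labelled ring passes.

Now run it on types. Store only whether $i=1$ and the type of $(\ell_{i-1},\ell_i,\ell_1,\ell_0)$. Instead of guessing $\ell_{i+1}$, guess an extension of this type to five labels. Every computation on labels gives one on types. Conversely, $\mathbb Q$ is dense and has no endpoints, so every extension of the type of four given labels is realized by some fifth label. Hence every computation on types lifts, step by step, to one on labels.

A type takes $O(N\log N)$ bits, so Savitch's theorem finishes the proof. ∎

### Summaries

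Graphs are finite and directed, and some of their vertices may be pids. Paths may have length zero, and unions of graphs need not be disjoint.

For a graph $H$ and a set $B\subseteq V(H)$, the *summary* $H|B$ has an edge from each $u\in B$ to

- every vertex of $B$ reachable from $u$ in $H$, and
- the least and the greatest pid reachable from $u$ in $H$, if any pid is reachable.

Its vertices are the endpoints of these edges. They include $B$, and there are at most $3|B|$ of them.

**Lemma 2.** *Let $G=G_1\cup\dots\cup G_n$ and $V_i=V(G_i)$. Suppose that $\{i:v\in V_i\}$ is an interval for every vertex $v$. Let $L_0$ and $R_{n+1}$ be empty graphs, and for $1\le i\le n$ put*

$$L_i=(L_{i-1}\cup G_i)|V_i,\qquad R_i=(R_{i+1}\cup G_i)|V_i.\tag{1}$$

*Then $G|V_i=(L_i\cup R_i)|V_i$ for every $i$.*

*Proof.* We first show that a part of a graph can be replaced by its summary. If $V(H)\cap V(K)\subseteq B\subseteq V(H)$ and $C\subseteq V(K)$, then

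$$(H\cup K)|C=\big((H|B)\cup K\big)|C.\tag{2}$$

Every edge of $H|B$ stands for a path in $H$, so the replacement makes nothing newly reachable. It therefore suffices to show that, for every edge $u\to v$ of $(H\cup K)|C$, the vertex $v$ is still reachable from $u$ in $(H|B)\cup K$.

Take a path from $u$ to $v$ in $H\cup K$. Consider a maximal stretch of edges not in $K$, going from $y$ to $z$. It lies in $H$. Its start $y$ is $u$ or the end of an edge of $K$, so $y\in B$. If $z\in V(K)$, then $z\in B$ too. Otherwise $z=v\notin C$. In that case $z$ is the least or greatest pid reachable from $u$ in $H\cup K$, and hence also the least or greatest in the subset of pids reachable from $y$ in $H$. Either way $y\to z$ is an edge of $H|B$. Replacing each stretch by its edge proves (2).

Write $G_{\le i}=G_1\cup\dots\cup G_i$, and define $G_{\ge i}$ likewise. By the interval condition, $G_{\le i-1}$ and $G_i$ share only vertices of $V_{i-1}$. So (2) and induction give $L_i=G_{\le i}|V_i$. Symmetrically, $R_i=G_{\ge i}|V_i$. Finally, $G_{\le i}$ and $G_{\ge i}$ share exactly the vertices of $V_i$, so two more uses of (2) give

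$$G|V_i=(L_i\cup G_{\ge i})|V_i=(L_i\cup R_i)|V_i.\qquad∎$$

## 4. The upper bound

We treat each run length $k\le b$ in turn, after three normalizations.

- By rotating the ring, we may assume that the marked process is $1$.
- We replace each $[\pi]\psi$ by the equivalent formula $\neg\big(\langle\pi\cdot\{\neg\psi\}?\rangle\mathit{id}=\langle\rightarrow^*\rangle\mathit{id}\big)$. The size of $\varphi$ grows linearly, and paths now occur only in comparisons.
- Only the relative order of pids matters. We take pids in $\mathbb Q^2$, ordered lexicographically, and require their second coordinates to increase strictly from process $1$ to process $n$. No ring is lost, because $p_i\mapsto(p_i,i)$ preserves order. Conversely, such pids are automatically distinct, and can be replaced by their ranks in $\mathbb N$.

A *counterexample* is a run of length $k$ on such a ring in which $\varphi$ fails at $(1,0)$. We construct a local check that some labelled ring passes exactly when a counterexample exists.

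### Step 1. Checking the run

The label of process $i$ lists its pid, its state and register contents at each of its positions, and its transition and two outputs in each round. Each output other than $\bot$ also carries a rational number, its *age*. The check at $i$ requires:

**(C1)** If $i\ne n$, the second coordinate of $p_i$ is smaller than that of $p_{i+1}$.

**(C2)** Process $i$ starts correctly and obeys the rules of Section 2 in every round, given the outputs listed by its neighbours. When it forwards a pid, its output has a greater age than the output it copies.

The only rule of Section 2 that is not local says that all outputs are $\bot$ when all processes forward. The ages enforce this rule, because they cannot increase all the way around the ring. So labels satisfying (C1) and (C2) everywhere describe a run. Conversely, every run has such labels: let the age of a message be its number of hops from the sender.

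### Step 2. Comparisons as reachability

Fix a run and a comparison $\alpha=\langle\pi\rangle r\bowtie\langle\pi'\rangle r'$. View $\pi$ and $\pi'$ as regular expressions whose letters are moves and outermost tests. Convert them into automata $A$ and $A'$ with disjoint state sets and initial states $\iota$ and $\iota'$, reading empty transitions as the move $\epsilon$. Let $Q$ be the set of all their states.

Define a graph $G$ whose vertices are the pids and the pairs $(x,q)$, for positions $x$ and $q\in Q$. Each position $x$ *contributes* the following edges:

- $(x,q)\to(y,q')$, if $A$ or $A'$ has a transition from $q$ to $q'$ whose letter leads from $x$ to $y$;
- $(x,q)\to\rho_x(r)$, if $q$ is final in $A$;
- $(x,q)\to\rho_x(r')$, if $q$ is final in $A'$.

The pids reachable from $(x,\iota)$ form the set $P=P_x(\pi,r)$. Those reachable from $(x,\iota')$ form $P'=P_x(\pi',r')$.

Suppose first that $\bowtie$ is not equality. Then $\alpha$ holds at $x$ exactly when $P$ and $P'$ are nonempty and the following condition holds.

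| $\bowtie$ | condition |
|---|---|
| $<$ | $\min P<\max P'$ |
| $\le$ | $\min P\le\max P'$ |
| $\ne$ | $\min P<\max P'$ or $\min P'<\max P$ |

If $\bowtie$ is equality, we modify $G$ by reversing all edges that come from $A'$, including those into pids. A path from $(x,\iota)$ to $(x,\iota')$ then follows $A$ to a pid and follows $A'$ backwards from that pid. It exists exactly when $P\cap P'\ne\emptyset$, that is, when $\alpha$ holds at $x$.

In all four cases, *the truth value of $\alpha$ at $x$ can be read off any summary $G|B$ such that $B$ contains $(x,\iota)$ and $(x,\iota')$.*

### Step 3. Cutting the graph into pieces

Say that the vertex $((i,j),q)$ *belongs to* process $i$. A pid belongs to every process that holds it in a register at some position or outputs it in some round.

Let $V_i$ be the set of vertices that belong to some process in the window of $i$. Let $G_i$ be the graph on $V_i$ with the edges contributed by the positions of process $i$. Both ends of these edges lie in $V_i$, and $G=G_1\cup\dots\cup G_n$. If the algorithm has $h$ registers, then

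$$|V_i|\le5(k+1)(|Q|+h+2).\tag{3}$$

**Claim.** *The graphs $G_i$ satisfy the interval condition of Lemma 2.*

*Proof.* The processes to which a vertex belongs form a connected subset of the ring. For a vertex $(x,q)$ this is trivial. For a pid $p$, use induction on the rounds. Initially only one process holds $p$. A process that outputs $p$ in a round is joined, through processes that also output $p$, to a sender that held $p$ before the round. A process that holds $p$ after the round either held it before or has a neighbour that outputs it. So the set stays connected.

If this set contains $1$ or $n$, the vertex lies in every $V_i$. Otherwise the set is $\{c,\dots,d\}$ with $1<c\le d<n$, and the vertex lies in $V_i$ exactly when $c-1\le i\le d+1$. ∎

### Step 4. Checking the formula

We add two things to the label of process $i$:

- a *truth bit* for each position $(i,j)$ and each subformula of $\varphi$, including those inside tests;
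- two graphs $L_i$ and $R_i$ for each comparison in $\varphi$.

In labels, a vertex $((i',j),q)$ is written as $(p_{i'},j,q)$. So vertices are tuples of bits and rationals, and the type of a window determines which of its vertices are equal.

For each comparison, the check at $i$ builds $G_i$ from the labels in its window, using the truth bits to evaluate tests. It requires:

**(C3)** At each position of $i$, the bit for $\mathsf m$ is true exactly when $i=1$, the bits for states agree with the listed state, and the bits respect $\neg$, $\wedge$ and $\Rightarrow$.

**(C4)** For each comparison $\alpha$, the graphs $L_i$ and $R_i$ satisfy (1), with $L_0$ and $R_{n+1}$ taken to be empty. The bits for $\alpha$ at the positions of $i$ are those read off $(L_i\cup R_i)|V_i$ as in Step 2.

**(C5)** If $i=1$, the bit for $\varphi$ at $(1,0)$ is false.

**A counterexample gives a ring that passes.** Label it as in Step 1, and add the true values of the subformulas and the graphs defined by (1). Condition (C4) holds by the Claim, Lemma 2 and Step 2. The other conditions are immediate.

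**A ring that passes gives a counterexample.** By Step 1, its labels describe a run. We show by induction on subformulas that all truth bits are correct for this run. Condition (C3) handles everything except comparisons.

For a comparison $\alpha$, the formulas in its tests are proper subformulas, so their bits are correct. Hence the check builds the true graphs $G_i$. By (C4), the Claim and Lemma 2, we have $(L_i\cup R_i)|V_i=G|V_i$. By Step 2, the bits for $\alpha$ are correct. This completes the induction, and (C5) shows that $\varphi$ fails at $(1,0)$.

**Complexity.** The graphs defined by (1) have at most $3|V_i|$ vertices. By (3), labels can therefore be padded to a common size $N$ that is polynomial in the input and independent of $n$. The check inspects rationals only by comparing them, so it depends only on the type of the window and on whether $i=1$ or $i=n$. It runs in polynomial time, since summaries are computed by graph search.

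By Lemma 1, we can decide in polynomial space whether a counterexample of length $k$ exists. The answer to the model-checking problem is yes exactly when none exists for any $k\le b$. ∎

## 5. The lower bound

Fix the algorithm with initial state $s_0$, two further states $0$ and $1$, and two transitions, from $s_0$ to $0$ and from $s_0$ to $1$, which do nothing else. Let $b=1$. After the round, the states of the $n-1$ unmarked processes, read rightwards from the marked one, spell a word $w\in\{0,1\}^*$. Every word arises in this way, the empty word when $n=1$.

Given a regular expression $E$ over $\{0,1\}$, form a path $\widehat E$ by replacing each letter $a$ with $(\{a\wedge\neg\mathsf m\}?\cdot{\rightarrow})$. Replace the empty word with $\epsilon$ and the empty language with $\{\mathsf m\wedge\neg\mathsf m\}?$. Put

$$\varphi_E=\langle{\downarrow}\cdot{\rightarrow}\cdot\widehat E\rangle\,\mathsf m.$$

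The path $\widehat E$ reads one state for each step to the right, and it cannot step out of the marked process. So $\varphi_E$ holds at $(m,0)$ exactly when $w$ matches $E$. Hence the algorithm satisfies $\varphi_E$ within one round exactly when $E$ denotes $\{0,1\}^*$, which is PSPACE-hard to decide. The formula has linear size and contains no comparison. This completes the proof of the Theorem. ∎
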